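\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\title[Classification of null Sasakian structures]{The classification of null Sasakian structures on Smale-Barden manifolds}
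\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ca\~nas, Mu\~noz, Sch\"utt and Tralle completed the list of the Smale-Barden manifolds that carry a null Sasakian structure, and left open the classification of the structures themselves. We carry out this classification. First, we give explicit necessary and sufficient conditions on the Seifert invariants of a null Sasakian $5$-manifold with $H_1=0$. Such a manifold is $\#_k(S^2\times S^3)$, except for three lists of isotropy orders, which give the fundamental groups $SL_2(\FF_q)$, $q=5,7,9$. Second, we count the deformation classes with given Seifert invariants. There is only one if $k\geq 8$, whereas for $k=2$ the count is governed by a class number. Finally, we show that there are Sasakian Smale-Barden manifolds without semi-regular K-contact structures for every value of the second Betti number.
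\end{abstract}

\maketitle

\section{Introduction}

A {\it Sasakian structure} on a closed manifold $M$ is a contact metric structure $(\eta,\xi,J,g)$ whose metric cone is K\"ahler. It is {\it null} if the basic first Chern class of the Reeb foliation vanishes. Null structures are transversally Calabi-Yau, and they give rise to $\eta$-Einstein metrics \cite{BGM}. We study them in dimension $5$, mainly on {\it Smale-Barden manifolds}, that is, in the simply connected case.

Koll\'ar \cite{K} showed that a null Sasakian Smale-Barden manifold is a connected sum $\#_k(S^2\times S^3)$, and one has $2\leq k\leq 21$. Examples for $k\neq 2,17$ are given in \cite{BG,BGM}, and for $k=17$ in \cite{CV}. Ca\~nas, Mu\~noz, Sch\"utt and Tralle \cite[Theorem 5]{CMST} found an example with $k=2$, so that all these values occur. This determines the manifolds, but it does not answer the next question.

\begin{question}[{\cite[Section 3]{CV}, \cite[Section 6.4]{CMST}}]\label{Q1}
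What are all the null Sasakian structures on $\#_k(S^2\times S^3)$?
\end{question}

In \cite{CMST} some hope is expressed for $k=2$, while the general case is regarded as possibly intractable. We answer Question \ref{Q1} for all $k$, and we assume only that $H_1(M,\ZZ)=0$.

Under this assumption a null structure is quasi-regular. We always normalize it by a transverse homothety, so that the Reeb flow is an effective action of $\RR/2\pi\ZZ$. Two structures are {\it deformation equivalent} if, after a diffeomorphism, they are joined by a smooth path of normalized null structures. There are finitely many exceptional orbits. Along an orbit with isotropy of order $r$, the element $2\pi/r$ acts on $\ker\eta$ with eigenvalues $e^{\pm 2\pi i w/r}$. We say that the orbit has {\it type} $(r,a)$, where $1\leq a\leq r/2$ and $aw\equiv\pm1 \pmod r$. The types and the {\it degree} $d=c_1(M)^2$ of the Seifert bundle form a symbol in the following sense.

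\begin{definition}
A {\it symbol} $\bs=(d;(r_1,a_1),\ldots,(r_n,a_n))$ consists of $n\geq0$ pairs of coprime integers with $1\leq a_i\leq r_i/2$, and a rational number $d>0$ with
$$
 d-\sum_i \frac{a_i(r_i-a_i)}{r_i}\in 2\ZZ .
$$
The $r_i$ are the {\it orders} of $\bs$. For a prime $p$ we put
$$
 k=21-\sum_i(r_i-1),\qquad n_p=\#\{i : p\mid r_i\},\qquad P_p=\prod_{p\nmid r_i}r_i .
$$
Let $t$ be the number of $i$ with $r_i\equiv2\pmod 4$. Let $\varepsilon=1$ if $P_2\prod_{2\mid r_i}(r_i-1)\equiv\pm1\pmod 8$, and $\varepsilon=-1$ otherwise.
\end{definition}

Throughout, $\ZZ_p$ denotes the $p$-adic integers and $\ZZ/m$ the cyclic group.

\begin{theorem}\label{thm:exist}
A symbol is realized by a null Sasakian structure on a closed $5$-manifold with $H_1(M,\ZZ)=0$ if and only if $k\geq2$ and, for every prime $p$, either $n_p\leq k$, or $n_p=k+1$ and one of the following holds:
\begin{enumerate}
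\item[(a)] $p$ is odd and $-P_p$ is a square modulo $p$;
\item[(b)] $p=2$ and $0<t<n_2$;
\item[(c)] $p=2$, $t=0$ and $\varepsilon=1$;
\item[(d)] $p=2$, $t=n_2$ and $2d\equiv 1-(-1)^kP_2+\sum_{2\mid r_i}r_i/2 \pmod{8\ZZ_2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pi1}
The manifold $M$ in Theorem \ref{thm:exist} is diffeomorphic to $\#_k(S^2\times S^3)$, unless the list of orders is
$$
 (2,2,2,2,3,3,3,5,5),\quad (2,3,3,3,4,4,7)\quad\text{or}\quad (2,3,3,4,4,5,5).
$$
These three lists do occur, and for them $\pi_1(M)$ is $SL_2(\FF_5)$, $SL_2(\FF_7)$ and $SL_2(\FF_9)$, respectively.
\end{theorem}

Symbols with $n\leq1$ already give infinitely many inequivalent null structures on each $\#_k(S^2\times S^3)$, $2\leq k\leq21$. In particular we recover \cite[Theorem 5]{CMST}.

It remains to count the structures with a given symbol. A structure is {\it numbered} if its exceptional orbits are numbered so that the $i$-th one has type $(r_i,a_i)$. Let $\fS$ be the group of permutations of $\{1,\ldots,n\}$ that preserve the types. The deformation classes are the $\fS$-orbits of the numbered deformation classes.

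\begin{theorem}\label{thm:count}
Let $\bs$ satisfy the conditions of Theorem \ref{thm:exist}.
\begin{enumerate}
\item If $k\geq3$, the number of deformation classes with symbol $\bs$ is the order of the group $\cE(\bs)$ of Definition \ref{def:E}, which is read off from the types alone. This number is at most $4$. It is $1$ if $k\geq 8$, or if $n_p<k$ for all $p$.
\item If $k=2$, the number of numbered deformation classes is
$$
 2^c\,h(-d\,r_1\cdots r_n).
$$
Here $h(-\Delta)$ is the class number of the quadratic order of discriminant $-\Delta$, and $c$ is the number of primes with $n_p=3$, where $p=2$ is counted only if $t\in\{0,3\}$. If $d\cdot\lcm(r_i)>3$, then $\fS$ acts freely, and there are exactly $2^ch(-d\,r_1\cdots r_n)/|\fS|$ deformation classes.
\end{enumerate}
\end{theorem}

For the finitely many symbols with $k=2$ and $d\cdot\lcm(r_i)\leq3$, we give the count only in its numbered form.

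Let us relate these results to earlier work. Symbols are the numerical data of polarized K3 surfaces used by Alt\i nok, Brown and Reid \cite{ABR}, and Cuadros Valle \cite{CV} described the deformations of a given null structure by periods. Shimada \cite{Sh} determined the possible singularities of K3 orbifolds, and Garbagnati, Penegini and Perego \cite{GPP} determined those with simply connected smooth locus. A Sasakian manifold requires in addition an ample Weil divisor that generates every local class group, and it is these pairs that we classify. The embedding problem behind Theorem \ref{thm:exist} is of the kind treated by Nikulin \cite{N}. Counting embeddings by spinor norms is the method of Miranda and Morrison \cite{MM}, which was applied to sextic curves and quartic surfaces in \cite{AD,GA}. Our lattices have a simple local shape, which allows us to treat all symbols at once and by hand.

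The other question of \cite{CMST} that we address concerns {\it semi-regular} structures, those whose leaf space is a smooth $4$-manifold with isotropy along surfaces. Sasakian Smale-Barden manifolds with no semi-regular K-contact structure were found in \cite[Theorems 26 and 34]{CMST} for $b_2=0$ and $b_2=1$. We remove the restriction on $b_2$.

\begin{theorem}\label{thm:semi}
For every $k\geq0$ there is a Sasakian Smale-Barden manifold with $b_2=k$ that has no semi-regular K-contact structure.
\end{theorem}

Our references are \cite{H} for K3 surfaces and \cite{Kn,OM} for quadratic forms.

\section{Preliminaries on null structures and lattices}

Let $M$ be a closed null Sasakian $5$-manifold with $H_1(M,\ZZ)=0$. The structure is quasi-regular \cite[Theorem 8.1.14 and Section 10.3.2]{BG}. By \cite[Proposition 10.2 and Corollary 10.4(1)]{K}, the leaf space $X$ has no branch divisor, and its minimal resolution $\tilde X$ is a K3 surface. So the singular points of $X$ have types $A_{r_i-1}$. The structure is given by an ample Weil divisor class on $X$ that generates all the local class groups, together with a Hermitian metric of positive curvature on the associated orbifold line bundle. Conversely, such data define a null Sasakian manifold \cite[Theorems 7.5.1 and 7.5.2]{BG}. We denote by $X^0$ the smooth locus of $X$.

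To a symbol $\bs$ we attach an even lattice $S=R+\ZZ D$ of rank $22-k$. Here $R=\bigoplus_iA_{r_i-1}$ is negative definite, with its standard basis of roots $E_{ij}$, $1\leq j<r_i$, and
$$
 D\cdot E_{ij}=\delta_{j,a_i},\qquad D^2=d-\sum_i\frac{a_i(r_i-a_i)}{r_i}.
$$
Let $\varpi_{ij}\in R^*$ be the dual basis. Recall that $\varpi_{ij}\equiv j\varpi_{i1}\pmod R$ and $\varpi_{ij}^2=-j(r_i-j)/r_i$. The vector
$$
 L=D-\sum_i\varpi_{i,a_i}
$$
is orthogonal to $R$ and has $L^2=d$. Hence $S$ has signature $(1,21-k)$, $|\det S|=d\,r_1\cdots r_n$, and $S\cap L^\perp=R$. The group $\fS$ acts on $S$, permuting the chains and fixing $D$.

Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$. Given a primitive embedding $\iota:S\to\Lambda$, we write $N=R^\perp$ and $T=S^\perp$. Thus $T$ has signature $(2,k-2)$. Let $\cX(\bs)$ be the set of $O(\Lambda)$-orbits of pairs $(\iota,o)$, where $o$ is one of the two continuous ways to orient the positive $2$-planes of $T_\RR$.

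\begin{proposition}\label{prop:lattice}
The numbered deformation classes of null Sasakian $5$-manifolds with $H_1=0$ and symbol $\bs$ are in $\fS$-equivariant bijection with $\cX(\bs)$. These manifolds are spin and have $H_2(M,\ZZ)\cong\ZZ^k$.
\end{proposition}

\begin{proof}
Let $M\to X$ be a Sasakian Seifert bundle over a K3 orbifold as above. The exceptional curves span a copy of $R$ in $\Lambda=H^2(\tilde X,\ZZ)$. The exact sequence of $(\tilde X,X^0)$ gives $H^1(X^0,\ZZ)=0$, $H^2(X^0,\ZZ)=\Lambda/R$ and $H_2(X^0,\ZZ)=N$. The class $c_1(M)\in\Lambda/R$ generates the second cohomology of each link. Hence there is a unique way to direct the chains and to lift $c_1(M)$ to $D\in\Lambda$ so that $D\cdot E_{ij}=\delta_{j,a_i}$. The projection of $D$ to $N_\QQ$ has square $d$. Thus the degree and the types form a symbol, and we get an embedding $\iota:S\to\Lambda$. The holomorphic $2$-form defines $o$.

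Removing the exceptional orbits from $M$ changes neither $\pi_1$ nor $H_2$, and it leaves a circle bundle over $X^0$. By the Gysin sequence, $H_1(M,\ZZ)=0$ if and only if $\Lambda/R$ is torsion free and $c_1(M)$ is primitive in it. This says that $\iota$ is primitive. In that case $H_2(M,\ZZ)=T\cong\ZZ^k$. Also $M$ is spin, because $c_1(\ker\eta)$ is the pull-back of $-K_X=0$.

Along a deformation we may assume that the circle action is constant \cite{PS}. Then $N$, the class $c_1(M)\in N^*$ and the restrictions to the links do not change. They determine $S\subset\Lambda$, because $\Lambda$ is obtained by gluing $N$ to $R$ along
$$
 N^*/N\cong\bigoplus_iH^2(\mathrm{link}_i,\ZZ)\cong R^*/R,
$$
where the restriction of $c_1(M)$ to the $i$-th link goes to $\varpi_{i,a_i}$. The period varies continuously, so the class of $(\iota,o)$ is constant.

Conversely, fix $(\iota,o)$. Let $\Omega$ be the component of
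$$
 \{[\omega]\in\PP(T_\CC) : \omega^2=0,\ \omega\cdot\bar\omega>0\}
$$
selected by $o$. Remove from it the hyperplanes $\delta^\perp$, for all $\delta\in\Lambda-R$ with $\delta^2=-2$ and $\delta\cdot L=0$. They form a locally finite family, and no such $\delta$ lies in $S_\QQ$, since $S$ is primitive. So the complement $\Omega^0$ is non-empty and connected.

For $\omega\in\Omega^0$ and small $\epsilon>0$, the class $L+\epsilon\sum\varpi_{ij}$ is orthogonal to no root in $\omega^\perp$. By the Torelli theorem and the surjectivity of the period map, there is a unique marked K3 surface with period $\omega$ on which this class is ample. On it, $L$ is nef and big, and the irreducible curves orthogonal to $L$ are the $E_{ij}$. After contracting them, $D$ becomes an ample Weil divisor that generates the local class groups. We obtain null structures with invariant $(\iota,o)$, and every structure with this invariant arises in this way.

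For fixed $\omega$ these structures are deformation equivalent, since the metrics of positive curvature form a convex set. Over a neighbourhood of $\omega$ in $\Omega^0$, the curves $E_{ij}$ persist in the Kuranishi family. Contracting them gives a locally trivial deformation of the polarized orbifold, to which a metric of positive curvature extends. So the deformation class is locally constant on $\Omega^0$, and hence constant.
\end{proof}

\section{Existence of null Sasakian structures}

\subsection{The local structure of $S$}\label{sec:local}

From now on we use the quadratic form $Q(x)=-x^2/2$ and its bilinear form $B(x,y)=-x\cdot y$. Determinants refer to $B$, and for a lattice such as $S$ we write $S_p=S\otimes\ZZ_p$. Let $U$ be the hyperbolic plane. We recall some standard facts.
\begin{itemize}
\item A unimodular quadratic $\ZZ_p$-module of rank $2m$ is either {\it split}, that is $U^m$, or it is $U^{m-1}\oplus U'$, where $U'$ is the unramified norm form. Both $U$ and $U'$ represent all units. The module is split if and only if $Q$ vanishes on an $m$-dimensional subspace of its reduction modulo $p$.
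\item For odd $p$, it is split if and only if $(-1)^m\det$ is a square. For $p=2$, it is split if and only if its Arf invariant $\alpha\in\FF_2$ vanishes, and $(-1)^m\det\equiv1+4\alpha\pmod 8$. For $p=2$ odd ranks do not occur.
\item $\Lambda_p$ is split, and any unimodular quadratic module of rank less than $22$ is an orthogonal summand of it. Any quadratic module of rank $m$ embeds primitively in $U^m$.
\end{itemize}

Fix $p$ and let $I=\{i : p\mid r_i\}$. Let $R_0\subset S_p$ be spanned by all the $E_{ij}$ except the $E_{i,r_i-1}$ with $i\in I$. It is unimodular, with
\begin{equation}\label{eq:R0}
 \operatorname{rank}R_0=21-k-n_p,\qquad \det R_0=P_p\prod_{i\in I}(r_i-1).
\end{equation}
Its orthogonal complement in $S_p$ has a basis formed by the projection $D'$ of $D$ and the mutually orthogonal vectors $w_i=\sum_jjE_{ij}$, $i\in I$. We have
\begin{equation}\label{eq:w}
\begin{gathered}
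 Q(w_i)=\frac{r_i(r_i-1)}2,\qquad B(D',w_i)=-a_i,\\
 Q(D')=-\frac d2+\sum_{i\in I}\frac{a_i^2}{2r_i(r_i-1)}.
\end{gathered}
\end{equation}
Let $W$ be the radical of $B$ on $S/pS$. If $I$ is empty, then $\dim W\leq1$. Otherwise $W=\{\sum c_iw_i : \sum c_ia_i=0\}$ has dimension $n_p-1$. In that case $Q$ vanishes on $W$, unless $p=2$ and $0<t<n_2$. If $S$ is primitive in $\Lambda$, then $T/pT$ is the orthogonal complement of $S/pS$ in $\Lambda/p\Lambda$, so $W$ is also the radical of $T/pT$.

\subsection{Proof of Theorem \ref{thm:exist}}

By Proposition \ref{prop:lattice}, we must decide when $S$ embeds primitively in $\Lambda$. The signature forces $k\geq2$, and then the problem is local. Indeed, suppose that every $S_p$ embeds primitively in $\Lambda_p$. By the Hasse-Minkowski theorem we may assume $S_\QQ\subset\Lambda_\QQ$. By Witt's theorem we can move $\Lambda_p$ by an isometry, at finitely many primes, so that every $\Lambda_p$ contains $S_p$ primitively. The resulting lattice is even and unimodular of signature $(3,19)$, hence isometric to $\Lambda$.

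If $n_p=0$, then $S_p$ embeds primitively in $R_0\oplus U$, which has rank $23-k<22$. So assume $n_p\geq1$, say $1\in I$. Then $S_0=R_0\oplus\la D',w_1\ra$ is unimodular, and $S_p=S_0\oplus S_1$ with $S_1/pS_1=W$. As $W\subset T/pT$, the inequality $n_p\leq k+1$ is necessary. If $n_p\leq k$, then $S_p$ embeds primitively in $S_0\oplus U^{n_p-1}$, which has rank $21-k+n_p<22$.

Let $n_p=k+1$. Then $S_1$ has rank $k$, and we have to embed it primitively in the complement of $S_0$ in $\Lambda_p$. If $S_0$ is split, this complement is $U^k$ and the embedding exists. Otherwise it is $U^{k-1}\oplus U'$, and there is no embedding if $Q$ vanishes on $W$. If $Q$ does not vanish on $W$, which is case (b), take $f\in S_1$ with $Q(f)$ odd. Since $B$ is even on $S_1$, the line $\ZZ_2f$ is an orthogonal summand. We embed it in $U'$ and its complement in $U^{k-1}$.

It remains to see, in the other cases, when $S_0$ is split. Note that $R_0$ has rank $20-2k$. If $p$ is odd, or if $p=2$ and $t=0$, then $Q(w_1)\equiv0\pmod p$. So $\la D',w_1\ra$ is split, and the condition is that $R_0$ be split. By (\ref{eq:R0}) this is (a) or (c).

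Finally let $p=2$ and $r_i=2m_i$ with $m_i$ odd, for all $i\in I$. The Arf invariant of $\la D',w_1\ra$ is $Q(D')$, so the condition is
$$
 4Q(D')\equiv(-1)^k\det R_0-1\pmod 8 .
$$
We have $m_i(2m_i-1)\equiv2-m_i\pmod8$, and $4$ divides $2m_i-2$. Hence (\ref{eq:w}) and (\ref{eq:R0}) give, modulo $8$,
\begin{align*}
 4Q(D')&\equiv-2d+\sum_{i\in I}(2-m_i),\\
 (-1)^k\det R_0&\equiv(-1)^kP_2+\sum_{i\in I}(2-2m_i).
\end{align*}
The condition is therefore (d). \qed

\subsection{Proof of Theorem \ref{thm:pi1}}

Let $G=\pi_1(X^0)$. It is perfect, and there is an exact sequence
\begin{equation}\label{eq:htpy}
 \pi_2(X^0)\xrightarrow{\,c_1(M)\,}\ZZ\longrightarrow\pi_1(M)\longrightarrow G\longrightarrow1,
\end{equation}
in which $\ZZ$ has central image. If $G=1$, then $M$ is simply connected, and $M\cong\#_k(S^2\times S^3)$ by Proposition \ref{prop:lattice} and \cite{Sm}.

Suppose $G\neq1$. By Campana \cite{Ca}, either $G$ is finite or $X$ has a complex torus as a finite orbifold cover. In the second case $G$ is a crystallographic group with linear part in $SL_2(\CC)$. The linear part has no element of order $5$, whose real trace would be irrational. So $G$ is solvable, which is absurd. Thus $G$ is finite.

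Let $\bar G$ be a simple quotient of $G$, and let $Y\to X$ be the corresponding orbifold cover. Then $\bar G$ acts symplectically on the K3 surface $\tilde Y$ that resolves $Y$. By \cite[Table 2]{X}, $\bar G$ is $\fA_5$, $PSL_2(\FF_7)$ or $\fA_6$, and $\tilde Y/\bar G$ has cyclic singular points whose orders form the first, second or third list, respectively.

We claim that $Y$ is smooth. It has at most $19$ singular points, and their stabilizers in $\bar G$ are cyclic. The only cyclic subgroups of index at most $19$ in the three groups are those of order $5$ in $\fA_5$. So if $Y$ is singular, then $\bar G=\fA_5$ and no involution fixes a singular point. The four points of order $2$ of $\tilde Y/\bar G$ then survive in $X$, while $k+1=b_2(X)<b_2(\tilde Y/\bar G)=4$. This contradicts $n_2\leq k+1$. Hence $Y$ is a smooth K3 surface, $G=\bar G$, and the orders form one of the three lists.

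Conversely, a K3 orbifold with one of these three configurations of singular points never has simply connected smooth locus, by \cite[Theorem 1.8(3)]{GPP}. The three lists occur by Theorem \ref{thm:exist}: the first for $d\in4\ZZ_2$, and the other two for all $d$ allowed in a symbol.

Now we compute $\pi_1(M)$. It is a perfect central extension of $G$ by some $\ZZ/m$. So $m$ divides the order of the Schur multiplier, which is $2$, $2$ and $6$, respectively. By (\ref{eq:htpy}), a prime $p$ divides $m$ if and only if $c_1(M)$ modulo $p$ is pulled back from $H^2(G,\ZZ/p)$.

The double cover $SL_2(\FF_q)$ of $G$ has only one involution. Hence its class is non-zero on every link of even order, and the same is true of $c_1(M)$ modulo $2$. In the three cases $N$ has rank $k+1=n_2$, so the surjection
$$
 H^2(X^0,\ZZ/2)=N^*/2N^*\longrightarrow\bigoplus_{2\mid r_i}H^2(\mathrm{link}_i,\ZZ/2)
$$
is an isomorphism. The two classes therefore agree, and $m$ is even. The triple cover of $\fA_6$ has no element of order $9$, so its class vanishes on the links of order $3$, while $c_1(M)$ modulo $3$ does not. Hence $m=2$. \qed

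\begin{remark}
These examples show that the conclusion of \cite[Proposition 38(2)]{CMST}, which is quoted there from \cite{K}, needs $\pi_1(M)=1$ and not only $H_1(M,\ZZ)=0$.
\end{remark}

\section{Counting the deformation classes}

\subsection{Double cosets and Clifford algebras}

Fix a primitive embedding $S\subset\Lambda$. Let $V=T_\QQ$ and $V_p=V\otimes\QQ_p$, and let $\Ad$ be the ring of finite adeles. Let $O^+(V)$ be the subgroup of $O(V)$ that preserves $o$, and put
$$
 K_p=\{g\in O(\Lambda_p) : g|_S=\mathrm{id}\}\subset O(V_p),\qquad K=\prod_pK_p .
$$
We use two facts about $\Lambda_p$, valid also for $p=2$ \cite[\S4]{Kn}. An isometry between primitive submodules extends to $\Lambda_p$, and $O(\Lambda_p)$ is generated by reflections in vectors on which $Q$ is a unit.

By Witt's theorem over $\QQ$, the set $\cX(\bs)$ consists of the $O^+(V)$-orbits of even unimodular lattices in $S_\QQ\oplus V$ that contain $S$ primitively. By the first fact, $O(V_\Ad)$ is transitive on these lattices. Thus
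\begin{equation}\label{eq:cosets}
 \cX(\bs)=O^+(V)\backslash O(V_\Ad)/K .
\end{equation}

Let $\Cl$ denote the Clifford algebra of $Q$, let $x\mapsto\bar x$ be its reversal, and put $\nu(x)=x\bar x$. Let $\theta=(\det,\text{spinor norm})$, so that the reflection in $f$ has $\theta=(-1,Q(f))$.

\begin{lemma}\label{lem:clifford}
Every $g\in K_p$ has the form $v\mapsto\pm xvx^{-1}$ for a homogeneous unit $x\in\Cl(T_p)$, and $\theta(g)=(\pm1,\nu(x))$, the sign being the parity of $x$. Conversely, let $x=f$ or $x=b+ff'$, with $f,f'\in T_p$ and $b\in\ZZ_p$, so that
$$
 \nu(x)=Q(f)\quad\text{or}\quad\nu(x)=b^2+b\,B(f,f')+Q(f)Q(f').
$$
If $\nu(x)$ is a unit, then $x$ defines an element of $K_p$.
\end{lemma}

\begin{proof}
By the second fact, $g$ is induced by a product $x$ of vectors of $\Lambda_p$ on which $Q$ is a unit. It is also induced by a product of vectors of $V_p$, and the two products differ by a scalar. As $T_p$ is primitive, $x\in\Cl(\Lambda_p)\cap\Cl(V_p)=\Cl(T_p)$. Conversely, the given elements lie in the Clifford group of $V_p$, so they define isometries that fix $S$. Being units of $\Cl(\Lambda_p)$, they preserve $\Lambda_p=\Cl(\Lambda_p)\cap(\Lambda\otimes\QQ_p)$.
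\end{proof}

Suppose that $f_1,\ldots,f_k$ is a basis of $T_p$ which is orthogonal modulo a power $q$ of $p$. Expand the element $x$ of the lemma in monomials, $x=\sum_Jx_Jf_J$. Taking the constant term of $x\bar x$, we get
\begin{equation}\label{eq:norm}
 \nu(x)\equiv\sum_Jx_J^2\prod_{i\in J}Q(f_i)\pmod q .
\end{equation}
In particular, $K_p\subset SO(V_p)$ if and only if $Q$ vanishes on $T/pT$.

\subsection{Proof of Theorem \ref{thm:count} for $k=2$}

Here $T$ is a definite binary lattice of determinant $\Delta=d\,r_1\cdots r_n$. The even part of $\Cl(T)$ is the order $\cO$ of discriminant $-\Delta$ in $F=\QQ(\sqrt{-\Delta})$. We have $O^+(V)=SO(V)=F^*/\QQ^*$, and by Lemma \ref{lem:clifford} the group $K_p\cap SO(V_p)$ is the image of $\cO_p^*$.

By Section \ref{sec:local}, $Q$ vanishes on $T/pT$ exactly for the $c$ primes of the statement. So $O(V_\Ad)$ is the disjoint union of $2^c$ sets $SO(V_\Ad)gK$. Conjugation by $g$ acts on each abelian group $SO(V_p)$ trivially or by inversion, and hence preserves $K_p\cap SO(V_p)$. Each of the $2^c$ sets therefore contributes to (\ref{eq:cosets}) a copy of
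$$
 F^*\backslash (F\otimes\Ad)^*/\prod_p\cO_p^*=\operatorname{Pic}(\cO),
$$
where we have used $\Ad^*=\QQ^*\prod_p\ZZ_p^*$. This proves that $|\cX(\bs)|=2^ch(-\Delta)$.

Suppose that $1\neq\sigma\in\fS$ fixes a point of $\cX(\bs)$. For the corresponding embedding, $\sigma$ acts on $S^*/S\cong T^*/T$ as some $\zeta\in SO(T)$. Take $y\in S^*$ that restricts to $\varpi_{i1}$ on $R$, where $\sigma(i)\neq i$. Then $\sigma y-y=\varpi_{\sigma(i),1}-\varpi_{i1}$ is not in $S$, so $\zeta\neq1$. On the other hand, $\sigma$ fixes $L/d\in S^*$, whose class in $S^*/S$ has order $d\cdot\lcm(r_i)$. The subgroup of $T^*/T$ fixed by $\zeta$ embeds in $T/(\zeta-1)T$. This has exponent at most $3$, since $\zeta$ is a rotation of order $2$, $3$, $4$ or $6$. Hence $d\cdot\lcm(r_i)\leq3$. \qed

\subsection{Preparatory work for $k\geq3$}

Assume now that $k\geq3$. Let $\chi_p:\ZZ_p^*\to\{\pm1\}$ be the Legendre symbol for odd $p$, and let $\chi_2(u)=(-1)^{(u-1)/2}$. Put $\Gamma=\{\pm1\}\times\{\pm1\}$. We say that $\bs$ has {\it residue} $u$ if $(r_i+r_j)/2\equiv u\pmod4$ whenever $r_i\equiv2$ and $r_j\equiv0\pmod4$.

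\begin{definition}\label{def:E}
Define a subgroup $\Sigma_p\subset\Gamma$ by the table below, and by $\Sigma_p=\Gamma$ in all other cases.
$$
\begin{array}{l|l}
 \text{Condition}&\Sigma_p\\ \hline
 p\text{ odd},\ n_p=k+1 & 1\\
 p\text{ odd},\ n_p=k & \la(-1,\chi_p(-2P_p))\ra\\
 p=2,\ n_2=k+1,\ t=0 & 1\\
 p=2,\ n_2=k+1,\ t=n_2 & \la(1,-1)\ra\\
 p=2,\ n_2=k+1,\ t\in\{1,2\},\ \bs\text{ has residue }u & \la(-1,\chi_2(-u))\ra
\end{array}
$$
For $r\geq2$ put
$$
 \tau_p(r)=\begin{cases}
 ((-1)^{r-1},\chi_p(r))&\text{if }p\nmid r,\\
 (1,-\varepsilon)&\text{if }p=2\text{ and }r\equiv2\pmod4,\\
 ((-1)^r,1)&\text{otherwise.}
 \end{cases}
$$
The group $\cE(\bs)$ is the quotient of $\prod_p\Gamma/\Sigma_p$ by the diagonal element $(-1,1)$ and by the elements $(\tau_p(r))_p$, for all types $(r,a)$ that occur more than once in $\bs$.
\end{definition}

Let $\Gamma_p=\{\pm1\}\times\ZZ_p^*/\ZZ_p^{*2}$. It maps onto $\Gamma$ by $\chi_p$. This map is bijective for odd $p$, and has kernel $\la(1,5)\ra$ for $p=2$.

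\begin{lemma}\label{lem:spinor}
The group $\theta(K_p)$ is the preimage of $\Sigma_p$ in $\Gamma_p$, except possibly when $p=2$ and the orders are $(2,4,8,8)$. In that case it contains $(-1,5)$ and $(-1,7)$.
\end{lemma}

\begin{proof}
The module $T_p$ has a unimodular summand of rank $k-\dim W$. If this rank is at least $2$, then $Q$ takes all unit values and $\theta(K_p)=\Gamma_p$. This leaves the cases $n_p=k+1$, and $n_p=k$ with $p$ odd.

Let $p$ be odd. If $n_p=k+1$, then $Q$ vanishes on $T/pT$, and $\theta(K_p)$ is trivial by (\ref{eq:norm}). If $n_p=k$, take $f\in T_p$ with $Q(f)$ a unit. By (\ref{eq:norm}), $\theta(K_p)=\la(-1,Q(f))\ra$. The complement of $R_0\oplus\ZZ_pf$ in $\Lambda_p$ has rank $2n_p$ and contains the $w_i$, so it is split. Comparing determinants and using (\ref{eq:R0}), we get $2Q(f)P_p=-1$ up to squares, as required.

Let $p=2$ and $n_2=k+1$. For $i\in I$ choose $y_i\in N_2^*$ with $y_i+\varpi_{i1}\in\Lambda_2$. As $N$ has rank $n_2$, the $y_i$ form a basis of $N_2^*$, and the $e_i=r_iy_i$ form a basis of $N_2$. Since $\Lambda$ is even,
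\begin{equation}\label{eq:e}
 Q(e_i)\equiv-\frac{r_i(r_i-1)}2\pmod{r_i^2},\qquad B(e_i,e_j)\equiv0\pmod{r_ir_j}
\end{equation}
for $i\neq j$. Also $L\equiv\sum a_iy_i\pmod{N_2}$, so every $L\cdot e_i$ is odd. Hence for $i\neq l$ there is a unit $\mu_{il}$ with $f_{il}=e_i-\mu_{il}e_l\in T_2$, and for fixed $l$ these vectors form a basis of $T_2$. For distinct $i,j,l$ we have
\begin{equation}\label{eq:f}
 Q(f_{il})\equiv-\frac{r_i+r_l}2,\qquad B(f_{il},f_{jl})\equiv r_l\pmod4 .
\end{equation}
The second congruence holds modulo $8$ if $4$ divides the three orders.

We first look for $(1,5)$. If $r_i\equiv r_j\equiv2\pmod4$, then $\nu(1+2f_{il}f_{jl})\equiv5\pmod8$. If $r_i\equiv r_j\equiv4\pmod8$ and $4\mid r_l$, then $\nu(1+f_{il}f_{jl})\equiv5\pmod8$. There are at least four even orders, and their sum is at most $21-k+n_2=22$. So one of these choices is possible, unless the orders are $(2,4,8,8)$.

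For these orders $\det N=-512$. By (\ref{eq:e}), the Gram determinant of the $e_i$ is the product of its diagonal entries, up to a factor in $1+8\ZZ_2$. This gives $Q(e_1)\cdot(-3)\cdot(-7)^2\equiv-1$, that is $Q(e_1)\equiv3\pmod8$. Hence $Q(f_{12})\equiv5$ and $Q(f_{13})\equiv7\pmod 8$, as claimed.

For all other orders it remains to find the image of $\theta(K_2)$ in $\Gamma$. If $t=n_2$, then $Q$ is even on $T_2$, so all determinants are $1$, and $\nu(1+f_{il}f_{jl})\equiv3\pmod4$. The image is $\la(1,-1)\ra$.

If $t<n_2$, fix $l$ with $4\mid r_l$. By (\ref{eq:f}), the basis $f_{il}$ is orthogonal modulo $4$. If $t=0$, all $Q(f_{il})$ are even, and the image is trivial by (\ref{eq:norm}). If $t>0$ and $\bs$ has no residue, then by (\ref{eq:f}) $Q$ takes both odd values modulo $4$, and the image is $\Gamma$. Finally let $t>0$ and let $\bs$ have residue $u$. Then $t$ of the numbers $Q(f_{il})$ are congruent to $-u$ modulo $4$, and the others are divisible by $4$. If $t\geq3$, then $Q$ takes the values $-u$ and $-3u$ modulo $4$, and the image is $\Gamma$. If $t\leq2$, then (\ref{eq:norm}) shows that $\nu(x)\equiv1$ for even $x$ and $\nu(x)\equiv-u$ for odd $x$, because an odd sum of two squares is $1$ modulo $4$.
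\end{proof}

\begin{lemma}\label{lem:swap}
Let $\sigma\in\fS$ interchange two chains of type $(r,a)$. Then $\sigma$ extends to $\hat\sigma_p\in O(\Lambda_p)$ such that $\theta(\hat\sigma_p)$ and $\tau_p(r)$ have the same image in $\Gamma/\Sigma_p$.
\end{lemma}

\begin{proof}
The interchange of two orthogonal copies of $A_{m-1}$ is $-1$ on the antidiagonal and $1$ on its complement, so it has $\theta=((-1)^{m-1},m)$. If $p\nmid r$, the two chains span an orthogonal summand of $\Lambda_p$, and we extend by the identity.

Let $p\mid r$, and let $i,j$ be the two chains. On $S_p$, the map $\sigma$ is the interchange of two summands $A_{r-2}$ of $R_0$, which we extend as before, followed by the reflection in $w=w_i-w_j$. Put $q=Q(w)=r(r-1)$. By (\ref{eq:w}), the functional $B(\cdot,w)/q$ takes the values $1$ and $-1$ on $w_i$ and $w_j$. It vanishes on $R_0$, on $D'$ and on the other $w_l$. By primitivity, it equals $B(\cdot,z)$ on $S_p$ for some $z\in\Lambda_p$.

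The plane $\Pi=\la w,z\ra$ has Gram matrix
$$
 2\begin{pmatrix}q&1\\1&Q(z)\end{pmatrix},
$$
and $qQ(z)-1$ is a unit. Hence the isometry which is $-1$ on $\Pi$ and $1$ on $\Pi^\perp$ preserves $\Lambda_p$, and it has $\theta=(1,qQ(z)-1)$. The projection of $v\in S_p$ to $\Pi$ is $\frac12B(v,z)w$, so this isometry extends the reflection in $w$. We obtain an extension of $\sigma$ with
$$
 \theta(\hat\sigma_p)=\big((-1)^r,\,(r-1)(qQ(z)-1)\big).
$$
The second entry is $1$ modulo $p$ for odd $p$, and it is $1$ modulo $4$ if $p=2$ and $4\mid r$.

Let $p=2$ and $r\equiv2\pmod4$. The second entry is $2Q(z)-1$ modulo $4$. It matters only if $n_2=k+1$ and $t=2$, since otherwise $(1,-1)\in\Sigma_2$. In that case let $H$ be the reduction modulo $2$ of the complement of $R_0$ in $\Lambda_2$. It has dimension $2n_2$, and the $w_l$ span a Lagrangian subspace $W'$ for $B$, on which $Q=B(\cdot,z)$. In the sum $\sum_{v\in H}(-1)^{Q(v)}$, only the coset $z+W'$ contributes. So the Arf invariant of $H$ is $Q(z)$. It equals that of $R_0$, because $\Lambda_2$ is split. Hence $(-1)^{Q(z)}=\varepsilon$ and $\chi_2(2Q(z)-1)=-\varepsilon$.
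\end{proof}

\subsection{Proof of Theorem \ref{thm:count} for $k\geq3$}

The space $V$ is indefinite of dimension at least $3$. By strong approximation for its spin group \cite[\S104]{OM}, $\theta$ identifies (\ref{eq:cosets}) with the quotient of
$$
 \theta(O(V_\Ad))=\Big(\prod_p\{\pm1\}\Big)\times\Ad^*/\Ad^{*2}
$$
by $\theta(O^+(V))\,\theta(K)$. With our sign of $Q$, the group $O^+(V)$ consists of the isometries of positive spinor norm. So $\theta(O^+(V))=\{\pm1\}\times\QQ_{>0}/\QQ^{*2}$ by \cite[101:8]{OM}. Since $\Ad^*=\QQ_{>0}\times\prod_p\ZZ_p^*$, we get
$$
 \cX(\bs)=\Big(\prod_p\Gamma_p/\theta(K_p)\Big)\Big/\la(-1,1)\ra .
$$
Let $\sigma\in\fS$ be a transposition, and write $(\hat\sigma_p)_p=\sigma\oplus\gamma$ with $\gamma\in O(V_\Ad)$. Then $\sigma$ sends the lattice $g\Lambda$ to $g\gamma^{-1}\Lambda$. As $\theta(\sigma)=((-1)^{r-1},r)$ lies in $\theta(O^+(V))$, we see that $\sigma$ acts on $\cX(\bs)$ as the translation by $(\theta(\hat\sigma_p))_p$. Lemmas \ref{lem:spinor} and \ref{lem:swap} now give
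$$
 \cX(\bs)/\fS=\cE(\bs).
$$
This includes the orders $(2,4,8,8)$. For them $\Sigma_p=\Gamma$ for all $p$, and $(-1,1)$, $(-1,5)$, $(-1,7)$ generate $\Gamma_2$, so both sides are trivial.

If $n_p<k$ for all $p$, then $\cE(\bs)$ is trivial by definition. For the other bounds note that $r-1\geq\sum_{p^e\|r}(p^e-1)$. So we may estimate, prime by prime, the contributions to $\sum(r_i-1)=21-k\leq18$. A prime with $\Sigma_p\neq\Gamma$ contributes at least $4$ if $p=2$, and at least $3(p-1)$ if $p$ is odd. A prime with $\Sigma_p=1$ contributes at least $12$ or $4(p-1)$, respectively. Hence there are at most two primes of the first kind, and at most one of the second. So $\prod_p\Gamma/\Sigma_p$ has order at most $8$, and if the order is $8$ the diagonal element is non-trivial. Thus $|\cE(\bs)|\leq4$.

If $k\geq8$, the total is at most $13$. An odd prime with $n_p\geq k$ would contribute at least $16$. The prime $2$ with $n_2=k+1$ and $t\leq2$ would contribute at least $21$. Only the fourth row of the table remains, and there $(-1,1)$ generates $\Gamma/\Sigma_2$. \qed

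\begin{remark}
Both bounds are sharp. On $\#_7(S^2\times S^3)$, every symbol with seven orbits of order $3$ is realized by two deformation classes. On $\#_3(S^2\times S^3)$, the orders $(2,3,6,6,6)$ occur exactly for the positive $d\in\frac53+4\ZZ$, and each of these degrees is realized by four classes.

The structure on $\#_2(S^2\times S^3)$ constructed in \cite{CMST} has symbol $(\frac{19}{20};(20,1))$. Since $h(-19)=1$, it is the only one with this symbol, up to deformation.
\end{remark}

\section{Sasakian manifolds with no semi-regular structure}

The next result is proved in \cite[Proposition 32]{CMST} for $b_2=2$, by a computation on Hirzebruch surfaces. Wall crossing gives it in general.

\begin{proposition}\label{prop:tori}
Let $(X,\omega)$ be a closed symplectic $4$-manifold with $b_1=0$ and $b_2\geq2$. Then $H_2(X,\QQ)$ has no basis formed by disjoint symplectic tori.
\end{proposition}

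\begin{proof}
Let $F_1,\ldots,F_b$ be such a basis. By adjunction, $K_X+\sum_jF_j$ pairs trivially with each $F_i$. Hence $K_X=-\sum_jF_j$ rationally, and $K_X\cdot[\omega]<0$. By Taubes \cite{T}, this forces $b^+=1$.

The class $A=-F_1$ satisfies $A^2-K_X\cdot A=0$. Since $b_1=0$, its Seiberg-Witten invariants in the two chambers differ by $\pm1$, see \cite{LL}. By the conjugation symmetry, one of $A$ and $K_X-A$ has non-zero invariant in the chamber determined by $\omega$. By \cite{T}, that class pairs non-negatively with $[\omega]$. But $A=-F_1$ and $K_X-A=-\sum_{j\geq2}F_j$ both pair negatively with $[\omega]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
The case $k=0$ is \cite[Theorem 26]{CMST}. For $k\geq1$, the construction in \cite[Corollary 21]{CMST}, with the prime $5$, gives a Sasakian Smale-Barden manifold $M$ with
$$
 H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{j=1}^{k+1}(\ZZ/5^j)^2 .
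$$
Suppose that $M$ has a semi-regular K-contact structure. Its leaf space is a symplectic $4$-manifold $X$, with symplectic isotropy surfaces $F_i$ of genus $g_i$ and multiplicity $m_i$. By \cite[Theorem 16]{MRT}, we have $b_1(X)=0$ and $b_2(X)=k+1$, the torsion of $H_2(M,\ZZ)$ is $\bigoplus_i(\ZZ/m_i)^{2g_i}$, and the map $H^2(X,\ZZ)\to\bigoplus_iH^2(F_i,\ZZ/m_i)$ is onto.

So $k+1$ of the $F_i$ are tori whose multiplicities are divisible by $5$. They are disjoint, because isotropy surfaces that meet have coprime multiplicities. They are linearly independent by the surjectivity. This contradicts Proposition \ref{prop:tori}.
\end{proof}

\end{document}
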